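\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}\newtheorem{definition}{Definition}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{\textsc{Who Gets the Middle? Allocation with Many Preference Intensities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Queues for housing or medical care serve people who agree on which slots are best but differ in how much they care. With two privately known types, \citet{OSY} show that the optimal mechanism without transfers is nested: one type gets a block of middling goods and the other gets the extremes. We determine how far this extends to any number of types. If utilities span two dimensions, the optimum consists of nested tiers. This domain is exact: for every other utility profile, nesting fails in some economy. With $N$ exponential discounters, the optimum is unique, leaves no gaps, and switches between any two types at most $N$ times. This bound is attained for every $N$, even with equal welfare weights. With three types, we find the exact bound for every profile. It can be infinite.
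\end{abstract}

\noindent\textbf{Keywords:} Market Design, Screening without Transfers, Chebyshev Systems.

\medskip
\noindent\textbf{JEL:} C78, D47, D82.

\section{Introduction}

Applicants for public housing all want a unit soon, and patients all want an early appointment. Some can wait much more easily than others, and the agency that serves them can neither observe this nor charge for priority. It can only offer a menu of lotteries over slots. What does the best menu look like? Does the answer for two levels of urgency remain a good guide when there are many?

\citet{OSY}, henceforth OSY, solve the problem for two types ranked by risk aversion. The optimum is \emph{nested}. The more risk-averse type gets one block of intermediate goods. The other type gets everything better, together with some combination of the next goods in line and no service at all. For $N$ types, OSY show that first-best and market allocations remain free of ``inverted spreads,'' in which a less risk-averse type is served between two outcomes of a more risk-averse one. For the second-best, under a linear independence assumption, they prove uniqueness, full separation, and the absence of cycles of binding incentive constraints. They do not determine its shape, and they note that their argument against inverted spreads stops at two types.

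The natural conjecture is that the second-best is nested for any number of types. We show that it is false for \emph{every} profile of three or more utilities, and we describe what replaces it. Our main measure is the number of times two lotteries \emph{cross}, that is, the number of sign changes of their difference. Nested lotteries cross twice. We show that some second-best always has at most $d$ crossings for each pair of types, where $d$ is the largest number of sign changes of an affine combination of the utilities. With three types, this bound is exact for every profile.

The case $d=2$ arises precisely when all utilities are mixtures of two of them. Here we extend the characterization of OSY to any number of types. Types fall into consecutive tiers, the tiers receive nested rings of goods, and only outer tiers are denied service. Types within a tier may have to share goods, but their lotteries can be chosen so that no inverted spread remains once common parts are cancelled. For every other profile, even this weak form of nesting fails in some economy.

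Exponential discounting, the leading application, lies outside that domain once $N\geq3$. We show that its second-best has no gaps and consists of finitely many blocks, and that any two lotteries cross at most $N$ times. For every $N$, we construct an economy with equal welfare weights that attains this bound. It uses more than $N^2/4$ blocks, whereas a first-best never needs more than $2N-1$.

Finally, the ranking by risk aversion alone guarantees little. With sufficient supply, the most risk-averse type is always served. But for one explicit triple of analytic utilities, the number of crossings is unbounded, and the designer may discard some goods while handing out worse ones.

\paragraph{Related Literature.} We use the model of OSY and build on their Propositions 3 and 5. Allocation of lotteries without money goes back to \citet{HZ}. Welfare-maximizing mechanisms are studied by \citet{Miralles} and \citet{AS}, and by \citet{HM} for three commonly ranked positions. More recently, \citet{Tokarski} treats goods without a common ranking, and \citet{HKT} screen on outside options for ranked positions. These papers do not address the shape of the optimum over a continuum of qualities. Our problem is also a unit-demand version of welfare-maximizing envy-free cake cutting \citep{Cohler}, where optima need not be Pareto efficient \citep{Brams}.

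Our two-dimensional domain is familiar from \citet{KLR}, who show that mixtures of two functions characterize single-crossing differences over lotteries. Here it emerges as the exact domain on which optimal allocations are nested. Ordering lotteries by their crossings follows \citet{DS}.

Our tools are classical. Virtual utilities built from multipliers on incentive constraints follow \citet{Myerson} and \citet{CDW}. Counting sign changes against moment conditions is the method of \citet{KS}. The step that splits a measure by the sign of an $L^1$ approximation error is standard in approximation theory; see \citet{HR}.

\section{The Allocation Problem}

\subsection{Setup}

\paragraph{Goods.} Goods $x\in[0,X]$ are supplied with a continuous, strictly positive density $f$. A lower $x$ is better. We write $\diamond$ for receiving nothing and identify it with $x=\infty$. For sets of outcomes, $A\triangleleft B$ means that $x<y$ for all $x\in A$ and $y\in B$.

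\paragraph{Agents.} There are $N\geq2$ types. Type $j$ has mass $\mu_j>0$, welfare weight $\alpha_j>0$, and a $C^2$ utility $u_j$ on $\mathbb R_+$, with $u_j'<0$ and $\lim_{x\to\infty}u_j(x)=u_j(\diamond)=0$. Lower types are more risk averse:
\begin{equation}\label{eq:order}
\frac{u_1''(x)}{u_1'(x)}>\frac{u_2''(x)}{u_2'(x)}>\dots>\frac{u_N''(x)}{u_N'(x)}\qquad\text{for all }x\geq0.
\end{equation}
We call $(u_1,\dots,u_N)$ a \emph{profile}. An \emph{economy} adds $X$, $f$, the masses, and the weights. Supply is \emph{sufficient} if $\int_0^Xf\geq\sum_j\mu_j$. Unlike OSY, we do not assume this, but all our counterexamples satisfy it.

\paragraph{Allocations.} A lottery $q$ has a density on $[0,X]$ and puts its remaining probability on $\diamond$. Write $\ip hq=\int h\,dq$, with $\diamond$ included, and $V_i(q)=\ip{u_i}q$. A \emph{second-best} is an allocation $(q_1,\dots,q_N)$ that maximizes $W(q)=\sum_j\alpha_j\mu_jV_j(q_j)$ subject to
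\[
(IC_{ij})\quad V_i(q_i)\geq V_i(q_j)\ \text{ for all }i\neq j,\qquad\quad
(\text{Feasibility})\quad \sum_j\mu_jq_j\leq f\ \text{ on }[0,X].
\]
Statements about goods hold up to null sets. A \emph{block} is a maximal interval whose supply goes entirely to one type. An allocation has a \emph{gap} if there are sets of goods $A\triangleleft B$ such that some supply in $A$ is unassigned and some supply in $B$ is assigned.

\begin{definition}
Lotteries $q$ and $q'$ \emph{cross} at least $n$ times if there are sets $A_0\triangleleft\dots\triangleleft A_n$ such that the numbers $q(A_l)-q'(A_l)$ are nonzero and alternate in sign.
\end{definition}

\begin{definition}
Types $j<k$ have an \emph{inverted spread} if $q_j(A),q_k(B),q_j(C)>0$ for some $A\triangleleft B\triangleleft C$. They have a \emph{net inverted spread} if the sets can be chosen so that $q_j(A)>q_k(A)$, $q_k(B)>q_j(B)$, and $q_j(C)>q_k(C)$.
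\end{definition}

The first notion is that of OSY. The second disregards the common part of the two lotteries. They agree when the two types share no outcomes.

\begin{definition}
Let $H=\spn\{1,u_1,\dots,u_N\}$. The \emph{oscillation number} $d$ of the profile is the supremum of all $n$ such that some $h\in H$ takes nonzero values of alternating sign at $n+1$ increasing points of $[0,\infty]$.
\end{definition}

Let the \emph{rank} of the profile be the dimension of $\spn\{u_1,\dots,u_N\}$, which equals $\dim H-1$. Members of $H$ can take arbitrary values at $\dim H$ suitably chosen points, so $d$ is at least the rank. By \eqref{eq:order}, the rank is at least two.

\subsection{Examples}

\paragraph{Two-Factor Profiles.} A profile is \emph{two-factor} if it has rank two. Every profile with $N=2$ qualifies. So does $u_j(x)=(1-\theta_j)e^{-rx}+\theta_je^{-r'x}$ with $0<r<r'$ and $0\leq\theta_1<\dots<\theta_N\leq1$, where $\theta_j$ is the probability that the agent's need will turn out to be urgent. In a two-factor profile, every member of $H$ is convex or concave as a function of $u_1$. Hence $d=2$ if and only if the profile is two-factor.

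\paragraph{Discounting.} Here $u_j(x)=e^{-r_jx}$ with $0<r_1<\dots<r_N$. A nonzero member of $H$ has at most $N$ real zeros, so $d=N$.

\paragraph{An Oscillating Profile.} Let
\begin{equation}\label{eq:osc}
u_1(x)=e^{-x},\qquad u_2(x)=e^{-x}+e^{-3x}+\tfrac14e^{-4x}\sin x,\qquad u_3(x)=e^{-3x}.
\end{equation}
Then
\begin{align*}
u_2''+u_2'&=6e^{-3x}+\tfrac14e^{-4x}(11\sin x-7\cos x)>0,\\
u_2''+3u_2'&=-2e^{-x}+\tfrac14e^{-4x}(3\sin x-5\cos x)<0.
\end{align*}
These inequalities give $u_2'<0$ and \eqref{eq:order}. The utilities are analytic and linearly independent, so they meet the assumption of Proposition 5 in OSY. The function $u_2-u_1-u_3$ shows that $d=\infty$.

\section{Incentive-Compatible Mechanisms}

\subsection{Features of Second-Best Allocations}

\paragraph{Goods go to the highest virtual bidder.} Given numbers $\lambda_{ij}\geq0$ for $i\neq j$ and $\eta_j\geq0$, define \emph{virtual utilities}
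\begin{equation}\label{eq:psi}
\psi_j=c_ju_j-\sum_{i\neq j}a_{ij}u_i-\eta_j,\qquad a_{ij}=\frac{\lambda_{ij}}{\mu_j},\qquad c_j=\alpha_j+\frac1{\mu_j}\sum_{k\neq j}\lambda_{jk},
\end{equation}
and the \emph{price} $p=\max\{0,\psi_1,\dots,\psi_N\}$. Note that $p(\diamond)=0$.

\begin{lemma}\label{lem:dual}
A second-best exists. There are $\lambda$ and $\eta$ such that a feasible, incentive-compatible allocation is second-best if and only if:
\begin{enumerate}
\item[(P1)] $\psi_j=p$ holds $q_j$-almost surely, for every $j$;
\item[(P2)] the supply of every good with $p>0$ is exhausted;
\item[(P3)] $IC_{ij}$ binds whenever $\lambda_{ij}>0$.
\end{enumerate}
\end{lemma}

We fix such multipliers throughout this section. Giving a good to type $j$ benefits that type, but it also attracts those who are tempted to imitate it. This is why their utilities are subtracted in \eqref{eq:psi}.

\paragraph{Every type gets some of the leading goods.} Virtual utilities need not be decreasing, and neither need the price. Let $\bar x$ be the first zero of $p$ in $[0,X]$, or $X$ if there is none. By (P2), all goods in $[0,\bar x)$ are assigned.

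\begin{lemma}\label{lem:cheap}
In every second-best:
\begin{enumerate}
\item If $IC_{jk}$ binds, then $\ip p{q_j}\leq\ip{\psi_j}{q_k}\leq\ip p{q_k}$.
\item $q_j([0,\bar x))>0$ for every $j$. In particular, each $\psi_j$ is positive somewhere in $[0,\bar x)$.
\end{enumerate}
\end{lemma}

Agents are thus tempted only by lotteries that cost at least as much as their own. For part 2, we average the virtual utilities of the types who are tempted by the cheapest lottery. The subtracted terms cancel, and the average is strictly decreasing. This keeps the cheapest lottery away from goods beyond $\bar x$.

\paragraph{Nesting is a matter of crossings.}

\begin{lemma}\label{lem:net}
In an incentive-compatible allocation, two types have a net inverted spread if and only if their lotteries cross at least three times.
\end{lemma}

\subsection{The Optimal Mechanism}

Our first result needs no assumption on utilities beyond those in the setup.

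\begin{proposition}[Any Profile]\label{pr:general}
In every economy:
\begin{enumerate}
\item There is a second-best in which any two lotteries cross at most $d$ times.
\item In every second-best, type $1$ is served with certainty or all goods are assigned. If supply is sufficient, type $1$ is served with certainty.
\end{enumerate}
\end{proposition}

If two lotteries cross more than $d$ times, the two types can swap goods without changing \emph{any} type's evaluation of either lottery. Such a swap disturbs no incentive constraint, and it brings the lotteries closer together. Under the independence assumption of OSY the second-best is unique, so the bound applies to it.

When $d=2$, we can describe all second-bests.

\begin{proposition}[Two-Factor Profiles]\label{pr:tiers}
Suppose the profile is two-factor. The types can be partitioned into $m\geq2$ tiers $T_1,\dots,T_m$ of consecutive types, listed in increasing order, and there are cutoffs
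\[
0=\ell_m<\dots<\ell_1<h_1\leq\dots\leq h_m\leq X,
\]
such that in every second-best:
\begin{enumerate}
\item Tier $T_1$ receives exactly the supply of $[\ell_1,h_1]$. For $a>1$, tier $T_a$ receives exactly the supply of $[\ell_a,\ell_{a-1}]\cup[h_{a-1},h_a]$.
\item If $h_a<h_m$, then $h_a<h_{a+1}$ and all agents in $T_a$ are served with certainty.
\end{enumerate}
Moreover, some second-best has no net inverted spread.
\end{proposition}

A tier is a set of types with the same virtual utility. If every tier has one member, the second-best is unique. This is forced when $N=2$, and Propositions \ref{pr:general} and \ref{pr:tiers} then yield Proposition 3 of OSY. With more types, larger tiers can be unavoidable, as the proof of Proposition \ref{pr:three} shows.

\begin{proposition}[Discounting]\label{pr:disc}
Suppose $u_j(x)=e^{-r_jx}$. The second-best is unique and has no gap. The assigned goods form at most $1+(N^3-N)/3$ blocks, and any two lotteries cross at most $N$ times.
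\end{proposition}

Uniqueness also follows from Proposition 5 of OSY when supply is sufficient. For $N=2$, both bounds are met by the nested solution with three blocks.

\section{Beyond Nested Allocations}

We now show that the restrictions on profiles are needed and that the bounds on crossings are sharp.

\subsection{Three Types Are Enough}

\begin{proposition}\label{pr:three}
Fix any profile with $N\geq3$ and any types $i<j<k$.
\begin{enumerate}
\item There is an economy in which types $i$ and $j$ have an inverted spread in every second-best.
\item If some member of $\spn\{1,u_i,u_j,u_k\}$ changes sign $n\geq3$ times, there is an economy in which $q_i$ and $q_j$ cross at least $n$ times in every second-best.
\end{enumerate}
\end{proposition}

Suppose type $k$ is tempted by the lottery of type $j$. The virtual utility of $j$ is then a multiple of $u_j$ minus a multiple of $u_k$. Subtracting a more convex function makes $j$ look more risk averse than it is. It can look more risk averse than $i$ over some qualities and less so over others. The designer then interleaves the two.

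\begin{corollary}[The Exact Domain]\label{cor:domain}
The following are equivalent for any profile:
\begin{enumerate}
\item It is two-factor.
\item Every economy with this profile has a second-best with no net inverted spread.
\end{enumerate}
Moreover, when $N=3$, the bound $d$ in Proposition \ref{pr:general} cannot be lowered for any profile.
\end{corollary}

For the profile \eqref{eq:osc}, no bound on crossings or blocks holds across economies. OSY also show that with two types, disposal only takes the form of denying service. This fails as well.

\begin{proposition}\label{pr:gap}
For the profile \eqref{eq:osc}, there is an economy in which every second-best has a gap.
\end{proposition}

\subsection{Many Discount Rates}

\begin{proposition}\label{pr:sharp}
For every $N\geq2$, there is an economy with exponential discounters and equal welfare weights whose second-best has the following properties:
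\begin{enumerate}
\item For $k=2,\dots,N$, lotteries $q_{k-1}$ and $q_k$ cross at least $N-k+2$ times. In particular, $q_1$ and $q_2$ cross exactly $N$ times.
\item There are more than $N^2/4$ blocks.
\item For every $i\geq3$, at least one of $IC_{i1}$ and $IC_{i2}$ binds.
\end{enumerate}
\end{proposition}

The construction repeatedly splits the most patient type in two. Every type that was tempted by the old lottery must be indifferent between the two new ones. Each such indifference is a moment condition, and each moment condition forces another crossing. By part 3, constraints between nonadjacent types bind when $N\geq4$.

\section{Conclusions}

Nesting is a property of two-dimensional preferences. It extends, in tiers, to any number of types drawn from a two-factor family, and it can fail for every other profile. Beyond that domain, the oscillation number bounds how finely the designer must interleave any two types. The bound is exact for every profile of three types, and it is attained by exponential discounters for every $N$.

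Some questions remain. For $N\geq4$, we do not determine the exact bound profile by profile. Under discounting, we place the worst-case total number of blocks only between $N^2/4$ and $1+(N^3-N)/3$. Our counterexamples choose the supply and the masses freely, and we have not identified conditions on them that restore nesting.

\appendix
\section*{Appendix}

For $j<k$, condition \eqref{eq:order} says that $u_j'/u_k'$ is strictly increasing. Thus, on $[0,\infty]$, $u_j$ is a strictly concave function of $u_k$ that passes through the origin. We use the following consequences.

\begin{enumerate}
\item[(F1)] Let $h=\beta u_j-\gamma u_k+\kappa$ with $j<k$. If $\beta,\gamma>0$, then $h$ is strictly concave as a function of $u_j$ and as a function of $u_k$. It is therefore strictly quasi-concave on $[0,\infty]$. For any $s<s'$, some such $h$ vanishes at $s$ and $s'$, is positive between them, and is negative elsewhere.
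\item[(F2)] If instead $\beta\gamma\leq0$, then $h$ is constant or strictly monotone. Hence every nonzero member of $\spn\{1,u_j,u_k\}$ has at most two zeros in $[0,\infty]$.
\item[(F3)] Let $j<k$. If $q$ is carried by $\{s,s'\}$, $q'$ is carried by $(s,s')$, and $V_k(q)=V_k(q')$, then $V_j(q)<V_j(q')$. To see this, integrate the function in (F1).
\item[(F4)] For $j<k$, the ratio $u_k/u_j$ is decreasing. If $i<j<k$ and $u_j$ is a linear combination of $u_i$ and $u_k$, both coefficients are positive.
\end{enumerate}
We also use a classical consequence of Rolle's theorem.
\begin{enumerate}
\item[(F5)] A nonzero combination of $n$ distinct real exponentials, one of which may be constant, has at most $n-1$ real zeros counted with multiplicity.
\end{enumerate}

\pf{Lemma \ref{lem:dual}} Feasible, incentive-compatible densities form a nonempty, bounded, closed, convex subset of $L^2[0,X]^N$. This set is weakly compact, so a second-best exists.

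For any $\lambda,\eta\geq0$ and any allocation, substituting \eqref{eq:psi} gives
\begin{multline}\label{eq:identity}
\int_0^Xpf+\sum_j\mu_j\eta_j-W(q)=\int_0^Xp\Big(f-\sum_j\mu_jq_j\Big)+\sum_j\mu_j\ip{p-\psi_j}{q_j}\\
+\sum_{i\neq j}\lambda_{ij}\big(V_i(q_i)-V_i(q_j)\big).
\end{multline}
For a feasible, incentive-compatible allocation, the three terms on the right are nonnegative. They all vanish exactly when (P1)--(P3) hold. It remains to find multipliers for which $\int pf+\sum_j\mu_j\eta_j$ equals the optimal welfare.

Let $q_j^\circ=\epsilon u_j/\|u_j\|$, with the norm of $L^2[0,X]$. No two utilities are proportional on $[0,X]$. By the Cauchy--Schwarz inequality, $q^\circ$ satisfies every incentive constraint strictly. For small $\epsilon$, it is feasible and $\int_0^Xq_j^\circ<1$. Thus Slater's condition holds for the finitely many constraints $IC_{ij}$ and $\int_0^Xq_j\leq1$, on the convex set $\{q\geq0:\sum_j\mu_jq_j\leq f\}$. By Lagrange duality \citep[Section 8.6]{Luenberger}, there are multipliers $\lambda_{ij}\geq0$ and $\mu_j\eta_j\geq0$ for which the supremum of the Lagrangian over this set equals the optimal welfare. The Lagrangian is $\sum_j\mu_j\int_0^X\psi_jq_j+\sum_j\mu_j\eta_j$, and its supremum is $\int pf+\sum_j\mu_j\eta_j$. \done

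\pf{Lemma \ref{lem:cheap}} Suppose $V_j(q_j)=V_j(q_k)$. By (P1) and (P3),
\begin{equation}\label{eq:cheap}
\ip{\psi_j}{q_k}-\ip p{q_j}=\ip{\psi_j}{q_k-q_j}=\sum_{i\neq j}a_{ij}\big(V_i(q_i)-V_i(q_k)\big)\geq0.
\end{equation}
Since $\psi_j\leq p$, part 1 follows.

For part 2, suppose first that $p>0$ on $[0,X]$. All goods are then assigned, and incentive compatibility gives every type positive utility, as required.

Otherwise $p(\bar x)=0$. Let $k$ minimize $\ip p{q_k}$, and let $S=\{j:V_j(q_j)=V_j(q_k)\}$, which contains $k$. For $j\in S$, minimality makes both inequalities in part 1 equalities. Hence $\psi_j=p$ holds $q_k$-almost surely. Also, by \eqref{eq:cheap}, $\lambda_{ij}>0$ implies $i\in S$. Therefore
\[
\sum_{j\in S}\mu_j\psi_j=\sum_{j\in S}\Big(\alpha_j\mu_j+\sum_{l\notin S}\lambda_{jl}\Big)u_j-\sum_{j\in S}\mu_j\eta_j .
\]
Divide by $\sum_{j\in S}\mu_j$ and call the result $\bar\psi$. It is strictly decreasing on $[0,\infty]$, it is at most $p$, and it equals $p$ with $q_k$-probability one. Since $\bar\psi(\bar x)\leq0$, we have $\bar\psi<0\leq p$ beyond $\bar x$, including at $\diamond$. Thus $q_k([0,\bar x))=1$. A type with no probability on $[0,\bar x)$ would strictly prefer $q_k$ to its own lottery. The last assertion follows from (P1). \done

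\pf{Lemma \ref{lem:net}} Let $j<k$ and $\sigma=q_j-q_k$. Any four alternating signs contain the pattern $+,-,+$, so three crossings give a net inverted spread.

Conversely, suppose $\sigma$ has this pattern and only two sign changes. Then there are $s<s'\leq X$ such that $\sigma\leq0$ on $(s,s')$ and $\sigma\geq0$ elsewhere. The corresponding function $h$ in (F1) has $\ip h\sigma<0$. But incentive compatibility gives
\begin{equation}\label{eq:mono}
\ip h\sigma=\beta\big(V_j(q_j)-V_j(q_k)\big)+\gamma\big(V_k(q_k)-V_k(q_j)\big)\geq0,
\end{equation}
a contradiction. \done

\pf{Proposition \ref{pr:general}} \emph{Part 1.} Assume $d<\infty$. View lotteries as densities with respect to Lebesgue measure plus a unit atom at $\diamond$. The second-bests form a closed convex set in the corresponding $L^2$ space, so one of them minimizes $\sum_j\mu_j\|q_j\|^2$.

Suppose that, for this allocation, $q_j$ and $q_k$ cross at least $d+1$ times. Let $\sigma=q_j-q_k$. There are non-null sets $A_0\triangleleft\dots\triangleleft A_{d+1}$ such that the density $\sigma$ has a constant strict sign on each, and these signs alternate. No $h\in H$ has $\int_{A_l}h\,d\sigma>0$ for every $l$, since such an $h$ would change sign $d+1$ times. By Gordan's theorem of the alternative, there are $w_l\geq0$, not all zero, such that $\tau=\sum_lw_l\mathbf 1_{A_l}\sigma$ satisfies $\ip h\tau=0$ for all $h\in H$.

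Replace $q_j$ by $q_j-\epsilon\tau/\mu_j$ and $q_k$ by $q_k+\epsilon\tau/\mu_k$. These are lotteries for small $\epsilon>0$, because $q_j\geq\sigma^+$ and $q_k\geq\sigma^-$. The total use of each good is unchanged, and so is every number $V_i(q_l)$. The new allocation is therefore second-best. The derivative of $\sum_l\mu_l\|q_l\|^2$ at $\epsilon=0$ is $-2\sum_lw_l\int_{A_l}\sigma^2<0$, contradicting minimality.

\emph{Part 2.} Suppose $q_1(\diamond)>0$. By (P1), $\eta_1=0$. Then $\psi_1/u_1=c_1-\sum_{i>1}a_{i1}u_i/u_1$ is nondecreasing by (F4). By Lemma \ref{lem:cheap}, it is positive at some $x'<\bar x$. Hence $p>0$ on $[x',X]$, and so on all of $[0,X]$. By (P2), all goods are assigned. With sufficient supply, this means that everyone is served, contradicting $q_1(\diamond)>0$. \done

\pf{Proposition \ref{pr:tiers}} Fix a second-best. By (F4), every $u_j$ is a nonnegative combination of $u_1$ and $u_N$. Also, $H=\spn\{1,u_j,u_k\}$ for any $j\neq k$.

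\medskip\noindent\textbf{Claim A1.} No good beyond $\bar x$ is assigned.

\noindent\textbf{Proof.} Let $\bar x<X$. Each $\psi_j$ is positive somewhere before $\bar x$ and is nonpositive at $\bar x$ and at $\diamond$. As a function of $u_1$, it is concave or strictly convex. In either case it is negative on $(\bar x,\infty)$. Apply (P1). \hfill$\square$

\medskip\noindent\textbf{Claim A2.} If $j<k$ and $\psi_j\neq\psi_k$, then $\psi_j-\psi_k=\beta u_j-\gamma u_k+\kappa$ with $\beta,\gamma>0$.

\noindent\textbf{Proof.} Write $h=\psi_j-\psi_k$ in this form, with coefficients of unknown sign. By (P1), $h\geq0$ holds $q_j$-almost surely and $h\leq0$ holds $q_k$-almost surely. So $h$ is not constant. Both lotteries have a nonatomic part, by Lemma \ref{lem:cheap}. If $h$ were strictly monotone, one lottery would strictly dominate the other, violating incentive compatibility. By (F2), $\beta\gamma>0$. Since $h$ has at most two zeros, $\ip h{q_j-q_k}>0$. The equality in \eqref{eq:mono} then rules out $\beta,\gamma<0$. \hfill$\square$

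\medskip Define the tiers as the classes of types with equal virtual utilities. They consist of consecutive types. Indeed, if $j<k<l$ and $\psi_j=\psi_l\neq\psi_k$, then $\psi_j-\psi_k$ and $\psi_k-\psi_l$ are both strictly concave in $u_k$, by Claim A2 and (F1). Yet they sum to zero.

There are at least two tiers. In the basis $\{1,u_1,u_N\}$, the coefficient of $u_N$ in $\psi_1$ is nonpositive, and so is the coefficient of $u_1$ in $\psi_N$. If $\psi_1=\psi_N$, all three coefficients are nonpositive. Then $\psi_1\leq0$, contrary to Lemma \ref{lem:cheap}.

Let $I_a=[\ell_a,\hat h_a]\subseteq[0,\infty]$ be the smallest closed interval that carries all lotteries of tier $T_a$. It is nondegenerate. Take $a<b$, $j\in T_a$, and $k\in T_b$. The function $\psi_j-\psi_k$ is strictly quasi-concave and is nonnegative at both ends of $I_a$. It is thus positive in the interior, to which $q_k$ gives no probability. Now $q_k$ must charge $[0,\ell_a)$, or else $k$ would strictly prefer $q_j$. It must also charge $[\hat h_a,\infty]$, or else $j$ would strictly prefer $q_k$. Therefore $\ell_b<\ell_a$ and $\hat h_b\geq\hat h_a$. The last inequality is strict if $\hat h_a<\infty$, since lotteries have no atoms at goods.

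Set $h_a=\min\{\hat h_a,\bar x\}$. The assigned goods are exactly $[0,\bar x)$, so $\ell_m=0$ and $h_m=\bar x$. An assigned good in $I_a\setminus I_{a-1}$, where $I_0=\emptyset$, can go neither to a lower tier nor to a higher one. This gives part 1. If $h_a<h_m$, then $\hat h_a=h_a$ is finite, which gives part 2. By (F2), the highest-bidding tier is unique at all but finitely many goods. So the cutoffs are the same in every second-best. The final assertion follows from $d=2$, Proposition \ref{pr:general}, and Lemma \ref{lem:net}. \done

\pf{Proposition \ref{pr:disc}} The function
\[
\psi_j(x)/u_j(x)=c_j-\sum_{i\neq j}a_{ij}e^{(r_j-r_i)x}-\eta_je^{r_jx}
\]
is concave in $x$ and is positive somewhere before $\bar x$. If $\bar x<X$, it is nonpositive at $\bar x$ and hence negative afterwards. So the assigned goods are exactly $[0,\bar x)$.

For $j\neq k$, the coefficient of $u_j$ in $\psi_j-\psi_k$ is $c_j+a_{jk}>0$. By (F5), ties occur at only finitely many goods. Conditions (P1) and (P2) therefore determine the allocation. By uniqueness, Proposition \ref{pr:general} bounds its crossings by $d=N$.

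Since ties are null and $q_k$ charges goods, $\ip{\psi_j}{q_k}<\ip p{q_k}$ for $j\neq k$. By (P3) and Lemma \ref{lem:cheap}, $\lambda_{jk}>0$ then implies $\ip p{q_j}<\ip p{q_k}$. List the types in order of increasing $\ip p{q_j}$. The first $n$ virtual utilities involve only the constant and the first $n$ utilities. By (F5), the $n$th type ties with each of its $n-1$ predecessors at most $n$ times. The number of boundaries between blocks is at most $\sum_{n=2}^Nn(n-1)=(N^3-N)/3$. \done

\bigskip
We build the counterexamples in \emph{generalized economies}. In these, only a nonempty set $J$ of types is present. Supply is a finite measure $\Sigma$ with compact support in $(0,X)$ and total mass at least $\sum_{j\in J}\mu_j$, and lotteries may have atoms. Identity \eqref{eq:identity} still holds, with $\Sigma$ in place of $f$. So if one feasible, incentive-compatible allocation satisfies (P1)--(P3) for some multipliers, it is second-best, and every second-best satisfies the same conditions.

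\begin{lemma}\label{lem:approx}
Suppose a generalized economy has a unique second-best $q^*$. There is a sequence of economies with all $N$ types, with sufficient supplies $f_n\to\Sigma$ weakly, and with the same masses and weights for types in $J$, such that any second-bests $q^n$ satisfy $q_j^n\to q_j^*$ weakly for all $j\in J$.
\end{lemma}

\pf{Lemma \ref{lem:approx}} Let $\epsilon=\epsilon_n\downarrow0$, and let $K$ be a continuous probability density supported on $[-\epsilon^3,\epsilon^3]$. Put $f_n=\epsilon+K*\Sigma$. Give each type outside $J$ mass $\epsilon^2$ and weight one. For small $\epsilon$, supply is sufficient.

Fix strictly incentive-compatible lotteries $q^\circ$ as in the proof of Lemma \ref{lem:dual}. Give each $j\in J$ the density $(1-\epsilon)K*q_j^*+\epsilon^2q_j^\circ$ on $[0,X]$, where only the part of $q_j^*$ on goods is convolved. Convolution changes utilities by $O(\epsilon^3)$, while the second term adds slack of order $\epsilon^2$. For small $\epsilon$, these lotteries are therefore incentive compatible, and they use at most $(1-\epsilon)f_n$. Give each remaining type its favorite among them. This multiplies the use of each good by at most $1+O(\epsilon^2)$, so the allocation is feasible. Its welfare tends to $W(q^*)$.

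Any weak limit point of $(q_j^n)_{j\in J}$ is thus feasible and incentive compatible in the generalized economy, and has welfare at least $W(q^*)$. It must be $q^*$. Compactness completes the proof. \done

\medskip
In each application below, the desired feature is a finite list of strict inequalities between masses of intervals whose endpoints carry no $\Sigma$-mass. By Lemma \ref{lem:approx}, it holds in every second-best of the $n$th economy once $n$ is large.

\pf{Proposition \ref{pr:three}} Rename $i,j,k$ as $1,2,3$ and let $J=\{1,2,3\}$. Consider
\[
D=\beta_2u_2-\beta_1u_1-\beta_3u_3+\kappa
\]
in one of two cases.
\begin{enumerate}
\item[(A)] $D$ takes nonzero values of alternating sign at $y_0<\dots<y_n$, with $n\geq3$. By continuity, we may take these points in $(0,\infty)$.
\item[(B)] $u_2=\beta_1u_1+\beta_3u_3$, with $\beta_2=1$ and $\kappa=0$, so that $D\equiv0$.
\end{enumerate}
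Part 2 concerns case (A). For part 1, case (A) is available with $n=3$ if the three utilities are linearly independent, and case (B) applies otherwise.

We may assume $\beta_1,\beta_2,\beta_3>0$. In (B) this is (F4). In (A), if $\beta_1\beta_3\leq0$, then $D$ is convex or concave in $u_2$ and has at most two sign changes. Replacing $D$ by $-D$ if necessary, we get $\beta_1,\beta_3>0$. Then $\beta_2>0$, since otherwise $D$ would be monotone.

\emph{Virtual utilities.} In (A), let $s$ be the first zero of $D$ after $y_0$, and let $s'$ be its last zero before $y_n$. In (B), choose any $0<s<y_0<y_1<y_2<s'<\infty$. Let
\[
\varphi_1=\beta_1u_1,\qquad \varphi_2=\varphi_1+D=\beta_2u_2-\beta_3u_3+\kappa,\qquad \varphi_3=\gamma u_3+\kappa',
\]
where $\gamma>0$ and $\kappa'$ are chosen so that $\varphi_3=\varphi_1$ at $s$ and $s'$. Both $\varphi_1-\varphi_3$ and $\varphi_2-\varphi_3$ have the form in (F1) and vanish at $s$ and $s'$.

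Fix $0<y_-<s$ and $s'<y_+<X$. Lower $\kappa'$ slightly, so that $\varphi_3$ remains strictly highest at $y_-$, $y_+$, and $\diamond$, and becomes strictly lowest on an open interval containing $[s,s']$. In (A), move $y_0$ toward $s$ and $y_n$ toward $s'$ until they lie in this interval. The signs of $D$ at these points do not change.

Subtract a common constant from the $\varphi_j$ to obtain $\psi_j$ with $\psi_3(y_+)>0>\psi_3(\diamond)$. Then $\eta_j=-\psi_j(\diamond)>0$ for each $j$, and $p>0$ at all the chosen points. These functions have the form \eqref{eq:psi}, with $\lambda_{32}=\beta_3$, all other $\lambda_{ij}=0$, and
\[
\mu_1=\mu_2=1,\qquad \mu_3=2\beta_3/\gamma,\qquad (\alpha_1,\alpha_2,\alpha_3)=(\beta_1,\beta_2,\gamma/2).
\]

\emph{Lotteries.} In (A), any four consecutive points $y_l$ carry a nonzero signed measure that annihilates $1,u_2,u_3$. Its four weights are nonzero and alternate. Otherwise the weights would have at most two sign changes, and by (F1) and (F2) some member of $\spn\{1,u_2,u_3\}$ would match their signs. Orient these measures to agree in sign with $D$, and add them. Let $q_2$ and $q_1$ be the normalized positive and negative parts of the sum. Types $2$ and $3$ are indifferent between them, and
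\[
\beta_1\big(V_1(q_1)-V_1(q_2)\big)=\ip D{q_2-q_1}>0.
\]
In (B), let $q_1=q_2$ be uniform on $\{y_0,y_1,y_2\}$.

In both cases, let $q_3$ be the lottery on $\{y_-,y_+\}$ with $V_3(q_3)=V_3(q_2)$. By (F3), types $1$ and $2$ strictly prefer $q_2$ to $q_3$. Thus $q$ is incentive compatible. With $\Sigma=\sum_j\mu_jq_j$, it satisfies (P1)--(P3).

\emph{Uniqueness.} In (A), each supplied good has a positive price and a unique highest bidder, so $q$ is the only second-best. In (B), any second-best $q'$ has $q_3'=q_3$ and $q_1'+q_2'=2q_2$. By (P3), $V_3(q_2')=V_3(q_3)=V_3(q_2)$. So $\sigma=q_1'-q_2'$ annihilates $u_3$, and $\ip{u_2}\sigma=\beta_1\ip{u_1}\sigma$. Incentive compatibility makes the left side nonpositive and the right side nonnegative. Hence $\sigma$ annihilates $1,u_1,u_3$. It is carried by three points, so $\sigma=0$ by (F2), and $q'=q$.

In (A), $q_1$ and $q_2$ cross $n$ times. In both cases, types $1$ and $2$ have an inverted spread. Apply Lemma \ref{lem:approx}. \done

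\pf{Corollary \ref{cor:domain}} Statement 1 implies statement 2 by Proposition \ref{pr:tiers}. If the rank is at least three, some three utilities are linearly independent. Part 2 of Proposition \ref{pr:three}, with $n=3$, and Lemma \ref{lem:net} show that statement 2 fails.

Let $N=3$. If $d\geq3$, Proposition \ref{pr:three} forces $n$ crossings for every finite $n$ with $3\leq n\leq d$. If $d=2$, types $1$ and $3$ are in different tiers, so their lotteries differ. They cross at least twice, since otherwise one would strictly dominate the other. \done

\pf{Proposition \ref{pr:gap}} Let $g=u_2-u_1-u_3=\frac14e^{-4x}\sin x$ and $X=7\pi$. Let $q_1$ be the point mass at $3\pi$. For $z\in(2\pi,3\pi)$, let $q_2$ be the lottery on $\{z,13\pi/2\}$ with $V_1(q_2)=V_1(q_1)$. Jensen's inequality gives $V_3(q_2)>V_3(q_1)$.

As $z\uparrow3\pi$, we have $q_2\to q_1$. For $z$ close to $3\pi$, there is therefore a lottery $q_3$ on $\{2\pi,4\pi\}$ with $V_3(q_3)=V_3(q_2)$. By (F3) and continuity, we may fix $z$ so that $V_1(q_3)<V_1(q_1)$. Types $1$ and $3$ have no profitable deviation. The function $g$ is positive on the support of $q_2$ and vanishes on the other two supports. So, for $l=1,3$,
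\[
V_2(q_2)>V_1(q_1)+V_3(q_3)\geq V_1(q_l)+V_3(q_l)=V_2(q_l).
\]

Choose $\psi_1=u_1-\eta_1$ and $\psi_3=\gamma u_3-\eta_3$ so that they agree at $5\pi/2$ and $7\pi/2$, and $\psi_3(9\pi/2)=0$. Then $\gamma>0$, and (F1) gives $\eta_1>\eta_3>0$. Let $\psi_2=Cg-1$, with $C$ so large that $\psi_2>\max\{0,\psi_1,\psi_3\}$ on the support of $q_2$. Each $\psi_j$ is now positive and strictly highest on the support of $q_j$, and all three are negative at $5\pi$. These functions have the form \eqref{eq:psi}, with $\lambda_{12}=\lambda_{32}=C$, all other $\lambda_{ij}=0$, and
\[
(\mu_1,\mu_2,\mu_3)=(2C,\,1,\,2C/\gamma),\qquad(\alpha_1,\alpha_2,\alpha_3)=(1/2,\,C,\,\gamma/2).
\]
Let $\Sigma$ be $\sum_j\mu_jq_j$ plus a unit atom at $5\pi$. Then $q$ is the unique second-best. It discards the good $5\pi$ and assigns the worse good $13\pi/2$. Apply Lemma \ref{lem:approx}. \done

\pf{Proposition \ref{pr:sharp}} We first show how to split a lottery.

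\medskip\noindent\textbf{Claim B1.} Let $G$ be the span of the constant and finitely many exponentials, and let $w(x)=xe^{-rx}$. Let $\nu$ be an absolutely continuous lottery carried by a compact set $K\subseteq[0,1]$. There are $R\in G$ and absolutely continuous lotteries $\nu^+,\nu^-$, carried by compact subsets of $K\cap\{w>R\}$ and $K\cap\{w<R\}$ respectively, such that $\ip h{\nu^\pm}=\ip h\nu$ for all $h\in G$.

\noindent\textbf{Proof.} Let $R\in G$ minimize $\ip{|w-R|}\nu$, and put $P=w-R$. This function is analytic and not identically zero, so $\nu(\{P=0\})=0$. The first-order condition is $\ip{h\operatorname{sgn}P}\nu=0$ for all $h\in G$. Thus $2\nu|_{\{P>0\}}$ has the same $G$-moments as $\nu$.

As $\tau\downarrow0$, the moments of $2\nu|_{\{P\geq\tau\}}$ converge to these moments. The Gram matrix of a basis of $G$ under this measure converges to a positive definite matrix. So there are $h_\tau\in G$, tending to zero uniformly on $[0,1]$, such that $2(1+h_\tau)\nu|_{\{P\geq\tau\}}$ has exactly the $G$-moments of $\nu$. For small $\tau$ this is a lottery, which we take as $\nu^+$. The construction of $\nu^-$ is symmetric. \hfill$\square$

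\medskip\noindent\textbf{Claim B2.} For each $k=N,\dots,1$, there are rates $0<r_k<\dots<r_N$, functions
\[
\psi_j=c_ju_j-\sum_{i>j}a_{ij}u_i-\eta_j\qquad(k\leq j\leq N)
\]
with all $c_j,a_{ij},\eta_j>0$, and absolutely continuous lotteries $q_j$ carried by compact sets $K_j\subseteq[0,1]$, such that:
\begin{enumerate}
\item[(i)] $\psi_j>0$ on $[0,1]$, and $\psi_j>\psi_i$ on $K_j$ for all $i\neq j$;
\item[(ii)] for $j<i$, we have $V_i(q_i)=V_i(q_j)$ and $V_j(q_j)>V_j(q_i)$.
\end{enumerate}

\noindent\textbf{Proof.} For $k=N$, take $r_N=1$, $\psi_N=u_N-e^{-2}$, and $q_N$ uniform on $[0,1]$.

Suppose the claim holds for $k+1$. Apply Claim B1 with $\nu=q_{k+1}$, $K=K_{k+1}$, $G=\spn\{1,u_{k+1},\dots,u_N\}$, and $w=xu_{k+1}$. Set $q_k=\nu^+$ and replace $q_{k+1}$ by $\nu^-$, taking their compact carriers as $K_k$ and $K_{k+1}$. The $G$-moments are preserved, so all the old conditions still hold. Moreover, $V_i(q_k)=V_i(q_{k+1})=V_i(q_i)$ for every $i>k$.

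With these lotteries fixed, let
\[
r_k=r_{k+1}-\delta,\qquad P_\delta=\frac{u_k-u_{k+1}}\delta-R,\qquad \psi_k=\psi_{k+1}+2c_{k+1}\delta P_\delta .
\]
As $\delta\downarrow0$, we have $P_\delta\to w-R$ and $\psi_k\to\psi_{k+1}$ uniformly on $[0,1]$. The coefficient of $u_k$ in $\psi_k$ is $2c_{k+1}$, and that of $u_{k+1}$ is $-c_{k+1}+O(\delta)$. The other coefficients, including the constant, are within $O(\delta)$ of those of $\psi_{k+1}$. So $\psi_k$ has the required form for small $\delta$.

For small $\delta$, we also have $P_\delta>0$ on $K_k$ and $P_\delta<0$ on $K_{k+1}$. This gives the comparison between $\psi_k$ and $\psi_{k+1}$ in (i). The other new inequalities in (i) follow from uniform convergence and compactness. For (ii),
\[
V_k(q_k)-V_k(q_{k+1})=\delta\ip{P_\delta}{q_k-q_{k+1}}>0.
\]
For $i>k+1$, we have $V_{k+1}(q_k)=V_{k+1}(q_{k+1})>V_{k+1}(q_i)$. Hence $V_k(q_k)>V_k(q_i)$ for small $\delta$. \hfill$\square$

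\medskip Take $k=1$, and translate all the lotteries and all the $\psi_j$ to the right by $L>0$. Each $V_i$ is multiplied by $e^{-r_iL}$, so (ii) is preserved. Condition (i) now holds on $[L,L+1]$. The coefficients $c_j$ and $a_{ij}$ are multiplied by $e^{r_jL}$ and $e^{r_iL}$ respectively. We keep the same names for them. For large $L$, we have $c_j>c_1$ for every $j>1$.

Set $X=L+2$, $\alpha_j=c_1$ for all $j$, and $\mu_1=1$. Define recursively
\[
\mu_j=\frac{\sum_{k<j}a_{jk}\mu_k}{c_j-c_1}>0\qquad(j>1).
\]
Let $\lambda_{ij}=a_{ij}\mu_j$ for $i>j$, and $\lambda_{ij}=0$ otherwise. Then \eqref{eq:psi} holds. By (i) and (ii), $q$ is the unique second-best of the generalized economy with $\Sigma=\sum_j\mu_jq_j$.

For $k\geq2$, the lotteries $q_{k-1}$ and $q_k$ have disjoint compact supports. Their difference annihilates the $N-k+2$ functions $1,u_k,\dots,u_N$. Suppose it had only $n<N-k+2$ sign changes. Choose $n$ points, outside both supports, that separate the runs of constant sign. Some nonzero combination of $n+1$ of these functions vanishes at all $n$ points. By (F5), these zeros are simple and there are no others. Its integral against $q_{k-1}-q_k$ is then nonzero, a contradiction. So there are at least $N-k+2$ crossings, all among goods.

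Lemma \ref{lem:approx} carries these crossings over to an economy with a continuous, positive supply and the same equal weights. Together with Proposition \ref{pr:disc}, this proves part 1.

In that economy, types $k-1$ and $k$ together hold at least $N-k+3$ blocks. Summing over even $k$ gives at least
\[
\sum_{l=1}^{\lfloor N/2\rfloor}(N-2l+3)>\frac{N^2}4
\]
blocks, which is part 2.

Finally, take the multipliers of Lemma \ref{lem:dual} for that economy. Types $1$ and $2$ alternate $N$ times among goods, so $\psi_1-\psi_2$ has at least $N$ zeros. By (F5), all $N+1$ of its coefficients are nonzero. Thus $a_{i1}\neq a_{i2}$ for every $i\geq3$, and one of the two is positive. Part 3 follows from (P3). \done

\begin{thebibliography}{99}\small

\bibitem[Ashlagi and Shi(2016)]{AS}
Ashlagi, I. and P. Shi (2016): ``Optimal Allocation without Money: An Engineering Approach,'' \emph{Management Science}, 62, 1078--1097.

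\bibitem[Brams et~al.(2012)]{Brams}
Brams, S. J., M. Feldman, J. K. Lai, J. Morgenstern, and A. D. Procaccia (2012): ``On Maxsum Fair Cake Divisions,'' \emph{Proceedings of AAAI}.

\bibitem[Cai, Devanur, and Weinberg(2016)]{CDW}
Cai, Y., N. R. Devanur, and S. M. Weinberg (2016): ``A Duality Based Unified Approach to Bayesian Mechanism Design,'' \emph{Proceedings of STOC}.

\bibitem[Cohler et~al.(2011)]{Cohler}
Cohler, Y. J., J. K. Lai, D. C. Parkes, and A. D. Procaccia (2011): ``Optimal Envy-Free Cake Cutting,'' \emph{Proceedings of AAAI}.

\bibitem[Diamond and Stiglitz(1974)]{DS}
Diamond, P. A. and J. E. Stiglitz (1974): ``Increases in Risk and in Risk Aversion,'' \emph{Journal of Economic Theory}, 8, 337--360.

\bibitem[Hafalir and Miralles(2015)]{HM}
Hafalir, I. and A. Miralles (2015): ``Welfare-Maximizing Assignment of Agents to Hierarchical Positions,'' \emph{Journal of Mathematical Economics}, 61, 253--270.

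\bibitem[Hobby and Rice(1965)]{HR}
Hobby, C. R. and J. R. Rice (1965): ``A Moment Problem in $L_1$ Approximation,'' \emph{Proceedings of the American Mathematical Society}, 16, 665--670.

\bibitem[Honarvar, Krysta, and Tang(2026)]{HKT}
Honarvar, M., J. Krysta, and E. Tang (2026): ``Filling Positions Without Transfers: Screening on Outside Options,'' arXiv:2602.10428.

\bibitem[Hylland and Zeckhauser(1979)]{HZ}
Hylland, A. and R. Zeckhauser (1979): ``The Efficient Allocation of Individuals to Positions,'' \emph{Journal of Political Economy}, 87, 293--314.

\bibitem[Karlin and Studden(1966)]{KS}
Karlin, S. and W. J. Studden (1966): \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience.

\bibitem[Kartik, Lee, and Rappoport(2024)]{KLR}
Kartik, N., S. Lee, and D. Rappoport (2024): ``Single-Crossing Differences in Convex Environments,'' \emph{Review of Economic Studies}, 91.

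\bibitem[Luenberger(1969)]{Luenberger}
Luenberger, D. G. (1969): \emph{Optimization by Vector Space Methods}, Wiley.

\bibitem[Miralles(2012)]{Miralles}
Miralles, A. (2012): ``Cardinal Bayesian Allocation Mechanisms without Transfers,'' \emph{Journal of Economic Theory}, 147, 179--206.

\bibitem[Myerson(1981)]{Myerson}
Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

\bibitem[Ortoleva, Safonov, and Yariv(2021)]{OSY}
Ortoleva, P., E. Safonov, and L. Yariv (2021): ``Who Cares More? Allocation with Diverse Preference Intensities,'' arXiv:2108.12025; NBER Working Paper 29208.

\bibitem[Tokarski(2026)]{Tokarski}
Tokarski, F. (2026): ``Targeting Without Transfers,'' arXiv:2602.00487.

\end{thebibliography}

\end{document}
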